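\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bsp}{\mathcal B_{\mathrm{sp}}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{A Short Proof of the Spectral Barron Regularity of\\ Jastrow Quotients of Coulombic Wave Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\psi$ be an eigenfunction of a molecular Coulomb Hamiltonian with $N$ electrons, and let $\phi=e^{-F_{\rm cut}}\psi$ be its quotient by the cut-off Jastrow factor, with or without the logarithmic three-body term. Ehrlacher and, independently, Ming and Yu proved that
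\[
\phi\in\Bsp^s(\R^{3N})\qquad\text{for every }0\le s<2 .
\]
We give a short self-contained proof. The coefficients of the equation for $\phi$ are cut into dyadic pieces in position space, and all pieces obey one elementary estimate. In a product of two pieces it suffices to take the decay from the finer one, so the relative position of the collision sets plays no role. No Fourier transform of a singular function is needed. The optimal bound $O((2-s)^{-2})$ of Ming and Yu on the Barron norm comes out of the same argument, as the square of a geometric series.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Consider $N\ge1$ electrons and $L\ge1$ nuclei of charges $Z^1,\ldots,Z^L>0$, held at points $R^1,\ldots,R^L\in\R^3$. With $x=(x^1,\ldots,x^N)\in\R^{3N}$, the electronic Hamiltonian is
\begin{equation}\label{eq:H}
H=-\Delta+V,\qquad
V(x)=-\sum_{i=1}^N\sum_{\ell=1}^L\frac{Z^\ell}{|x^i-R^\ell|}
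+\sum_{1\le i<j\le N}\frac1{|x^i-x^j|}.
\end{equation}
Its eigenfunctions $\psi$ have cusps where two particles meet. This restricts their regularity in the spectral Barron spaces $\Bsp^s$, which govern dimension-independent rates of approximation by shallow neural networks \cite{Barron1993}. In general $\psi\in\Bsp^s(\R^{3N})$ only for $s<1$. Dividing by an explicit cut-off Jastrow factor $e^{F_{\rm cut}}$ extends the range to $s<2$.

The quotient $\phi=e^{-F_{\rm cut}}\psi$ solves an elliptic equation whose coefficients are bounded, but discontinuous along the collision sets. The most delicate one is $|\nabla F_{\rm cut}|^2$, in which singularities along two such sets are multiplied. Most of the work in the existing proofs goes into the Fourier transforms of these coefficients. Our purpose is to show that this work can be avoided.

\subsection{State of the art}\label{sec:art}

The study of the cusps goes back to Kato \cite{Kato1957}. The factor used here is due to Fournais, Hoffmann-Ostenhof, Hoffmann-Ostenhof and S\o rensen \cite{FHOHS2005}, who showed that the quotient is locally $C^{1,1}$ when the three-body term is included. In the Barron scale, Yserentant \cite{Yserentant2026} obtained the sharp range $s<1$ for $\psi$ itself, and Ming and Yu \cite{MingYu2025} extended his result to a large class of singular potentials.

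We know of two proofs of the range $s<2$ for $\phi$. Ehrlacher \cite[Theorem~4.1]{Ehrlacher2026} dominates the Fourier transforms of the coefficients by a class of measures of infinite mass. She bounds these measures on translated annuli and shows that the bounds survive convolution, which handles $|\nabla F_{\rm cut}|^2$. A resolvent estimate and a Neumann series at high frequencies complete her argument. She also shows that $s=2$ fails for an excited state of hydrogen \cite[Theorem~3.3]{Ehrlacher2026}.

Ming and Yu \cite[Theorem~1.1]{MingYu2026} work in the Fourier--Lebesgue spaces $\mathcal FL^p_t$ and descend from $p=2$ to $p=1$ in finitely many steps. Their multiplier estimates allow, in each product, only one factor with non-integrable Fourier transform. To apply them, they compute the transforms of the angular, Coulomb and logarithmic profiles and control the effect of the cut-offs \cite[Lemmas~3.1--3.3]{MingYu2026}. They then rewrite each product of two angular profiles as a single profile, distinguishing cases according to the rank of the pair of collision variables and the position of the singular points \cite[Lemma~3.4]{MingYu2026}. In further sections they prove that the $\Bsp^s$ norm is $O((2-s)^{-2})$, and that this rate is attained by the helium ground state.

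\subsection{Contributions}

The regularity statement proved below is that of \cite{Ehrlacher2026,MingYu2026}. Our contribution is the proof, which is simpler in three respects.
\begin{enumerate}
\item One lemma (Lemma~\ref{lem:pieces}) treats the angular terms, the long-range Coulomb tails and the three-body terms together. Its hypothesis is a pointwise bound on derivatives, checked by inspection. It replaces all the Fourier computations for the individual coefficients.
\item Products are handled by applying that lemma twice (Lemma~\ref{lem:products}). This replaces the convolution calculus of \cite{Ehrlacher2026} and the classification of pairs of collisions in \cite{MingYu2026}.
\item Only Barron norms and $L^2$ Sobolev norms occur, and the rate $(2-s)^{-2}$ needs no separate argument.
\end{enumerate}

Several ingredients are borrowed. The conjugated equation is that of \cite{FHOHS2005,Ehrlacher2026}. The view of the coefficients as multipliers with a small loss of regularity is found in \cite{MingYu2025,MingYu2026}. The final Neumann series is a condensed form of the argument in \cite{Yserentant2026} and \cite[Section~4.6]{Ehrlacher2026}. The dyadic decomposition is the classical one for symbols of Mikhlin type \cite[Chapter~VI]{Stein1993}. It also appears in \cite[Section~4.2]{Ehrlacher2026}, where the pieces are summed at once to give pointwise Fourier decay. The simplification comes from multiplying the pieces first and summing last.

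\section{Preliminaries}

Section~\ref{sec:barron} fixes the norms and Section~\ref{sec:jastrow} the Jastrow factor. The letter $C$ stands for constants that may depend on the Hamiltonian, the eigenvalue, the Jastrow factor and the coefficients under consideration. They never depend on the functions $u,\psi,\phi$ being estimated, on the scales $n,m$, or on the exponents $\eps,s$.

\subsection{Fourier transform and spectral Barron norms}\label{sec:barron}

We write $\widehat u(\xi)=\int_{\R^d}e^{-ix\cdot\xi}u(x)\dd x$, extended to $L^2(\R^d)$ as usual, and $\ang\xi=(1+|\xi|^2)^{1/2}$. For $u\in L^2(\R^d)$ and $s\in\R$, let
\[
\|u\|_{\Bsp^s}=\int_{\R^d}\ang\xi^s|\widehat u(\xi)|\dd\xi\in[0,\infty].
\]
The function $u$ belongs to the spectral Barron space $\Bsp^s(\R^d)$ when this quantity is finite. We only take such norms of functions in $L^2$, and inequalities between them are read in $[0,\infty]$. They are countably subadditive:
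\begin{equation}\label{eq:subadd}
u=\sum_n u_n\ \text{ in }L^2(\R^d)
\qquad\Longrightarrow\qquad
\|u\|_{\Bsp^s}\le\sum_n\|u_n\|_{\Bsp^s}.
\end{equation}
Indeed, a subsequence of the partial sums of $\sum_n\widehat u_n$ converges to $\widehat u$ almost everywhere, so that $|\widehat u|\le\sum_n|\widehat u_n|$ almost everywhere.

\subsection{The Hamiltonian and the cut-off Jastrow factor}\label{sec:jastrow}

By Kato's theorem \cite{Kato1951}, the operator \eqref{eq:H} is bounded below and essentially self-adjoint on $C_c^\infty(\R^{3N})$, and its closure has domain $H^2(\R^{3N})$. In particular, this closure is the Friedrichs realization. We use no other result about $H$.

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $y,z\in\R^3$, put
\[
f(y)=\chi(|y|)\,|y|,\qquad
G(y,z)=\chi(|y|)\chi(|z|)\,(y\cdot z)\log\bigl(|y|^2+|z|^2\bigr),
\]
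with $G(0,0)=0$. With $C_0=(2-\pi)/(12\pi)$ and $\gamma\in\{0,1\}$, the exponent of the cut-off Jastrow factor is
\begin{equation}\label{eq:F}
\begin{aligned}
F_{\rm cut}(x)={}&-\frac12\sum_{i,\ell}Z^\ell f(x^i-R^\ell)+\frac14\sum_{i<j}f(x^i-x^j)\\
&+\gamma\,C_0\sum_{\ell}\sum_{i<j}Z^\ell\,G(x^i-R^\ell,x^j-R^\ell).
\end{aligned}
\end{equation}

\section{A scale-by-scale argument for the many-body problem}

\begin{theorem}[Barron regularity of the Jastrow quotient]\label{thm:main}
Let $\psi\in D(H)=H^2(\R^{3N})$ and $E\in\R$ satisfy $H\psi=E\psi$. Let $F_{\rm cut}$ be given by \eqref{eq:F} with $\gamma=0$ or $\gamma=1$, and let $\phi=e^{-F_{\rm cut}}\psi$. Then $\phi\in\Bsp^s(\R^{3N})$ for every $0\le s<2$, and
\[
\|\phi\|_{\Bsp^s}\le\frac{C}{(2-s)^2}\,\|\psi\|_{L^2}.
\]
\end{theorem}

\begin{remark}[Scope of the statement]
Theorem~\ref{thm:main} contains \cite[Theorem~4.1]{Ehrlacher2026}. As in \cite{MingYu2026}, the eigenvalue need not lie below the essential spectrum. No symmetry of $\psi$ is assumed.
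\end{remark}

\paragraph{Proof strategy.}
Multiplication by a smooth bump of width $2^{-n}$ in a collision variable averages translates of $\widehat u$ over distances of order $2^n$. It is therefore bounded on $\Bsp^0$ uniformly in $n$, and has norm $O(2^{-n\eps})$ from $\Bsp^0$ to $\Bsp^{-\eps}$. Section~\ref{sec:blocks} proves this and sums over the scales. Section~\ref{sec:conj} checks that the result applies to the coefficients of the equation for $\phi$. Section~\ref{sec:neumann} concludes by inverting $1-\Delta$.

\subsection{Blocks and their dyadic pieces}\label{sec:blocks}

\begin{definition}[Profiles and blocks]\label{def:block}
A \emph{profile} on $\R^q$, $q\ge1$, is a function $g\in C^\infty(\R^q\setminus\{0\})$ such that, for every multi-index $\alpha$,
\begin{equation}\label{eq:profile}
|\partial^\alpha g(y)|\le C_\alpha\,|y|^{-|\alpha|}\ang y^{-1},\qquad y\ne0 .
\end{equation}
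A \emph{block} on $\R^d$ is a function $b(x)=g(Bx+a)$, where $g$ is a profile on some $\R^q$, the linear map $B:\R^d\to\R^q$ is onto, and $a\in\R^q$.
\end{definition}

A block is defined almost everywhere and is bounded. For $n\in\Z$, we set $w_n=\min\{1,2^n\}$.

\begin{lemma}[Estimate at one scale]\label{lem:pieces}
Every block can be written as $b=\sum_{n\in\Z}b_n$, with $\sum_{n\in\Z}|b_n|=|b|$ almost everywhere, in such a way that
\begin{equation}\label{eq:piece}
\|b_nu\|_{\Bsp^{-\eps}}\le C\,w_n\,2^{-n\eps}\,\|u\|_{\Bsp^0}
\end{equation}
for all $n\in\Z$, all $0\le\eps\le\frac12$ and all $u\in L^2(\R^d)$.
\end{lemma}

\begin{proof}
Let $b(x)=g(Bx+a)$. The function $\theta(y)=\chi(|y|)-\chi(2|y|)$ on $\R^q$ is smooth, nonnegative and supported in $\{\frac12\le|y|\le2\}$, and $\sum_{n\in\Z}\theta(2^ny)=1$ for $y\neq0$. Define
\[
g_n(y)=\theta(y)\,g(2^{-n}y),\qquad
b_n(x)=g_n\bigl(2^n(Bx+a)\bigr)=\theta\bigl(2^n(Bx+a)\bigr)\,b(x).
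\]
Then $\sum_nb_n=b$ and $\sum_n|b_n|=|b|$ almost everywhere. By \eqref{eq:profile}, $\|\partial^\alpha g_n\|_{L^\infty}\le C'_\alpha w_n$ for every $\alpha$. Since the $g_n$ are supported in a fixed ball, integration by parts gives
\[
|\widehat g_n(k)|\le C\,w_n\ang k^{-q-1},\qquad k\in\R^q .
\]

Fourier inversion for $g_n$ expresses $b_nu$ as an integral, absolutely convergent in $L^2$, of the functions $e^{i2^nk\cdot(Bx+a)}u(x)$. Hence
\[
\widehat{b_nu}(\xi)=(2\pi)^{-q}\int_{\R^q}\widehat g_n(k)\,e^{i2^nk\cdot a}\,\widehat u(\xi-2^nB^Tk)\dd k ,
\]
and Tonelli's theorem yields
\begin{equation}\label{eq:tonelli}
\|b_nu\|_{\Bsp^{-\eps}}\le C\,w_n\int_{\R^d}|\widehat u(\eta)|
\left(\int_{\R^q}\ang{\eta+2^nB^Tk}^{-\eps}\ang k^{-q-1}\dd k\right)\dd\eta .
\end{equation}
Fix $\eta$, and write its orthogonal projection onto the range of $B^T$ as $-2^nB^Tk_0$. Since $B^T$ is injective, there is $c\in(0,1]$, depending only on $B$, such that
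\[
\ang{\eta+2^nB^Tk}\ge2^n|B^T(k-k_0)|\ge c\,2^n|k-k_0| .
\]
Splitting the inner integral in \eqref{eq:tonelli} at $|k-k_0|=1$, we see that it is at most
\[
c^{-1/2}\,2^{-n\eps}\left(\int_{|k-k_0|\le1}|k-k_0|^{-1/2}\dd k+\int_{\R^q}\ang k^{-q-1}\dd k\right)=C\,2^{-n\eps},
\]
with $C$ independent of $\eta$. This proves \eqref{eq:piece}.
\end{proof}

\begin{lemma}[Multiplication by one or two blocks]\label{lem:products}
Let $b$ and $b'$ be blocks on $\R^d$. For all $0<\eps\le\frac12$ and all $u\in L^2(\R^d)$,
\[
\|bu\|_{\Bsp^{-\eps}}\le\frac C\eps\,\|u\|_{\Bsp^0},
\qquad
\|bb'u\|_{\Bsp^{-\eps}}\le\frac C{\eps^2}\,\|u\|_{\Bsp^0}.
\]
\end{lemma}

\begin{proof}
Decompose $b$ and $b'$ by Lemma~\ref{lem:pieces}. By dominated convergence, $bu=\sum_nb_nu$ and $bb'u=\sum_{n,m}b_nb'_mu$ in $L^2$, so \eqref{eq:subadd} applies to both series. The first bound follows from \eqref{eq:piece} and
\[
\sigma(\eps):=\sum_{n\in\Z}w_n2^{-n\eps}\le\sum_{n<0}2^{n/2}+\sum_{n\ge0}2^{-n\eps}\le\frac C\eps .
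\]
For the second, suppose that $n\ge m$. Apply \eqref{eq:piece} to $b_n$ with exponent $\eps$, and then to $b'_m$ with exponent $0$:
\[
\|b_nb'_mu\|_{\Bsp^{-\eps}}
\le C\,w_n2^{-n\eps}\|b'_mu\|_{\Bsp^0}
\le C\,w_nw_m\,2^{-(n+m)\eps/2}\|u\|_{\Bsp^0}.
\]
If $n<m$, exchanging the roles of the two factors gives the same final bound. The sum over $n$ and $m$ is therefore at most $C\sigma(\eps/2)^2\|u\|_{\Bsp^0}$.
\end{proof}

\subsection{The conjugated equation}\label{sec:conj}

In this subsection $d=3N$ and $F=F_{\rm cut}$.

\begin{proposition}[Block structure of the coefficients]\label{prop:conj}
The function $F$ is bounded. The components of $\nabla F$ and the function $\Delta F-V$ are finite sums of blocks. Under the assumptions of Theorem~\ref{thm:main}, $\phi$ belongs to $H^1(\R^d)$ and satisfies, in the sense of distributions,
\begin{equation}\label{eq:conj}
(1-\Delta)\phi=2\nabla F\cdot\nabla\phi+\bigl(|\nabla F|^2+(\Delta F-V)+E+1\bigr)\phi .
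\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: the profiles.} Let $r(y)=\Delta f(y)-2/|y|$ for $y\in\R^3\setminus\{0\}$. We claim that $r$, $\Delta G$ and the components of $\nabla f$ and $\nabla G$ are profiles. All are smooth away from the origin. Outside a large ball they vanish, except for $r=-2/|y|$, which satisfies \eqref{eq:profile} there. It remains to look at the punctured unit ball, where, with $Y=(y,z)\in\R^6$,
\begin{gather*}
r=0,\qquad \nabla f=\frac y{|y|},\qquad \Delta G=16\,\frac{y\cdot z}{|Y|^2},\\
\nabla G=(z,y)\log|Y|^2+2(y\cdot z)\frac Y{|Y|^2}.
\end{gather*}
Here $\nabla f$ and $\Delta G$ are homogeneous of degree $0$, which gives \eqref{eq:profile}. Finally, $|\partial^\alpha\nabla G|\le C_\alpha|Y|^{1-|\alpha|}\bigl(1+\bigl|\log|Y|\bigr|\bigr)\le C_\alpha|Y|^{-|\alpha|}$ on this ball. The claim follows.

\medskip
\textbf{Step 2: the coefficients.} The functions $f$ and $G$ are compactly supported and bounded, with bounded gradients. By \eqref{eq:profile}, their second derivatives are $O(|y|^{-1})$ and $O(|Y|^{-1})$, hence square integrable. When we integrate by parts outside a ball of radius $\delta$ about the origin, the boundary terms are $O(\delta^2)$. So the classical derivatives of order at most two are also the weak ones, and $F\in W^{1,\infty}(\R^d)\cap H^2_{\rm loc}(\R^d)$.

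The arguments of $f$ and $G$ in \eqref{eq:F} are surjective affine functions of $x$. By Step~1, each component of $\nabla F$ is thus a finite sum of blocks. Since $\Delta_x[f(x^i-x^j)]=2(\Delta f)(x^i-x^j)$, the terms $2/|y|$ in $\Delta f=r+2/|y|$ add up to $V$. What remains is again a finite sum of blocks:
\[
\begin{aligned}
\Delta F-V={}&-\frac12\sum_{i,\ell}Z^\ell r(x^i-R^\ell)+\frac12\sum_{i<j}r(x^i-x^j)\\
&+\gamma\,C_0\sum_\ell\sum_{i<j}Z^\ell(\Delta G)(x^i-R^\ell,x^j-R^\ell).
\end{aligned}
\]

\medskip
\textbf{Step 3: the equation.} By the chain rule, $e^{-F}\in W^{1,\infty}\cap H^2_{\rm loc}$. Hence $\phi\in H^1$, with $e^{-F}\nabla\psi=\nabla\phi+\phi\nabla F$. The Leibniz rule for a product of two $H^2_{\rm loc}$ functions gives, in $L^1_{\rm loc}$,
\[
\Delta\phi=e^{-F}\bigl(\Delta\psi-2\nabla F\cdot\nabla\psi+(|\nabla F|^2-\Delta F)\psi\bigr).
\]
Substituting $\Delta\psi=(V-E)\psi$ and the formula for $e^{-F}\nabla\psi$, we obtain \eqref{eq:conj}.
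\end{proof}

\subsection{The Neumann series at high frequencies}\label{sec:neumann}

\begin{proposition}[Barron regularity for equations with block coefficients]\label{prop:abstract}
Let each of $A_0,\ldots,A_d$ be a finite sum of constants, blocks and products of two blocks on $\R^d$. Suppose that $\phi\in H^1(\R^d)$ is a distributional solution of
\[
(1-\Delta)\phi=A_0\phi+\sum_{j=1}^dA_j\partial_j\phi .
\]
Then $\|\phi\|_{\Bsp^{2-\eps}}\le C\eps^{-2}\|\phi\|_{L^2}$ for all $0<\eps\le\frac12$.
\end{proposition}

\begin{proof}
For $u\in H^1$, let $Tu=(1-\Delta)^{-1}\bigl(A_0u+\sum_jA_j\partial_ju\bigr)$, so that $\phi=T\phi$. The operator $(1-\Delta)^{-1}$ multiplies Fourier transforms by $\ang\xi^{-2}$, and the $\Bsp^0$ norms of $u$ and $\partial_ju$ are at most $\|u\|_{\Bsp^1}$. The boundedness of the coefficients and Lemma~\ref{lem:products} therefore give, respectively,
\begin{equation}\label{eq:T}
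\|Tu\|_{H^2}\le C\|u\|_{H^1},
\qquad
\|Tu\|_{\Bsp^{2-\eps}}\le C\eps^{-2}\|u\|_{\Bsp^1}.
\end{equation}
By the second bound with $u=\phi$, it suffices to show that $\|\phi\|_{\Bsp^1}\le C\|\phi\|_{L^2}$.

Let $P$ be the Fourier projection onto $\{|\xi|>\Lambda\}$. By \eqref{eq:T} with $\eps=\frac12$, for all $u\in H^1$,
\[
\|PTu\|_{H^1}\le C\Lambda^{-1}\|u\|_{H^1},
\qquad
\|PTu\|_{\Bsp^1}\le C\Lambda^{-1/2}\|u\|_{\Bsp^1},
\]
with $C$ independent of $\Lambda$. Fix $\Lambda$ so large that both factors are at most $\frac12$, and put $\phi_0=\phi-P\phi$. Then $\phi=\phi_0+PT\phi$, so the first bound gives $\phi=\sum_{n\ge0}(PT)^n\phi_0$ in $H^1$. The second bound and \eqref{eq:subadd} now give
\[
\|\phi\|_{\Bsp^1}\le2\|\phi_0\|_{\Bsp^1}=2\int_{|\xi|\le\Lambda}\ang\xi\,|\widehat\phi(\xi)|\dd\xi\le C\|\phi\|_{L^2},
\]
where the last step is the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
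By Proposition~\ref{prop:conj}, equation \eqref{eq:conj} has the form required in Proposition~\ref{prop:abstract}, and $\|\phi\|_{L^2}\le C\|\psi\|_{L^2}$. Taking $\eps=2-s$ proves the theorem for $\frac32\le s<2$. For $0\le s<\frac32$, use $\|\phi\|_{\Bsp^s}\le\|\phi\|_{\Bsp^{3/2}}$.
\end{proof}

\section{Conclusion}

The range $s<2$ rests on one property of the cut-off Jastrow factor: $\nabla F_{\rm cut}$ and $\Delta F_{\rm cut}-V$ are sums of functions of collision variables that satisfy \eqref{eq:profile}. The precise form of these functions, the number of variables they involve and the way their singular sets meet do not enter. Each block costs one geometric series, of size $(2-s)^{-1}$. The coefficient $|\nabla F_{\rm cut}|^2$ contains products of two blocks, which accounts for the rate $(2-s)^{-2}$. In general neither the range nor the rate can be improved, by \cite[Theorem~3.3]{Ehrlacher2026} and \cite[Theorem~1.1(iv)]{MingYu2026}.

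\end{document}
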